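\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\MFH}{\mathcal M_{FH}(G)}
\newcommand{\MH}{\mathcal M_{H}(G)}

\begin{document}

\title[Darboux coordinates for framed $G$--Higgs bundles]{Darboux coordinates on
moduli spaces of framed $G$--Higgs bundles}
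\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a compact Riemann surface $X$, a finite subset $D\subset X$, a connected complex
reductive group $G$, and algebraic subgroups $H_x\subset G$ indexed by $D$. Biswas,
Logares and Pe\'on-Nieto showed that the associated moduli space of stable framed
$G$--Higgs bundles is holomorphically symplectic, and that forgetting the framing is a
Poisson map. We give an elementary, finite dimensional proof. The bundle is reglued at
finitely many points, along a single one-parameter group at each. The gluing parameters
and the values of the Higgs field at these points supply Darboux coordinates around any
given stable point. Smoothness of the moduli space, and closedness and nondegeneracy of
the form, all follow from the resulting formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of Higgs bundles on a compact Riemann surface have been known to be
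holomorphically symplectic since the work of Hitchin \cite{Hi1,Hi2}. If the Higgs field
may have poles along a divisor, the symplectic form gives way to a Poisson structure
\cite{BR,Bot,Ma}. Biswas, Logares and Pe\'on-Nieto restored the symplectic form by adding
a framing over the divisor, first for vector bundles \cite{BLP1} and then for principal
bundles with framings of arbitrary type \cite{BLP2}.

Write $\MFH$ for the moduli space of stable framed $G$--Higgs bundles, and $\MH$ for its
unframed counterpart; the definitions are recalled in Section \ref{sec2}. Cup product
gives a bilinear form $\Phi$ on each tangent space of $\MFH$, and pairing with the Higgs
field gives a linear form $\Psi$. We establish two statements:
\begin{enumerate}
\item \textit{$\MFH$ is a smooth orbifold on which $\Phi$ is a holomorphic symplectic
form, equal to $d\Psi$.} (See Theorem \ref{thm1}.)
\item \textit{The map $\MFH\to\MH$ which discards the framing is Poisson.} (See Theorem
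\ref{thm2}.)
\end{enumerate}
These are Corollary 5.3 and Theorems 5.4 and 5.5 of \cite{BLP2}. Our contribution is a
simpler proof of (1), which also yields Darboux coordinates at every stable point.

The idea is as follows. Choose points $y_1,\dots,y_N$, and near each $y_i$ a single
section $a_i$ of the adjoint bundle with a simple pole at $y_i$. Reglue the bundle at
$y_i$ by $\exp(t_ia_i)$, and let $p_i$ be the residue at $y_i$ of the pairing of $a_i$
with the Higgs field. Since $\exp(t_ia_i)$ fixes $a_i$, the definitions of the two forms
reduce to
$$
\Psi\,=\,\sum_i p_i\,dt_i\,,\qquad \Phi\,=\,\sum_i dp_i\wedge dt_i\,.
$$
The inverse function theorem gives a family on which some of the $p_i$ are constant and
the remaining pairs $(t_i,p_i)$ are coordinates. The formula for $\Phi$ and a dimension
count then show that this family is a chart of the moduli space.

In \cite{BLP2}, smoothness, nondegeneracy and closedness are treated separately. The first
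is drawn from a computation of the hypercohomologies of the deformation complex, and the
second from its self-duality. The identity $\Phi=d\Psi$ is stated there, and a derivation
is sketched by means of an infinite dimensional quotient in the manner of Atiyah and Bott.
For ${\rm GL}(r,\CC)$ and trivial framing groups, \cite{BLP1} uses irreducibility of the
moduli space to pass to a dense cotangent bundle, where the calculations of
\cite{BR,Bot,Ma} apply. For simply connected semisimple $G$ and trivial framing groups,
\cite{BIKMS} obtains the form by descent from the cotangent bundle of the loop group; see
also \cite{Li}. A further route is through derived cotangent stacks \cite{Ca}. The proof
below needs no infinite dimensional space, descent, density argument or obstruction theory.
Apart from the standard consequences of stability listed in Section \ref{sec2.2}, it uses
Serre duality and Riemann--Roch for vector bundles, Grauert's base change theorem, the
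residue theorem and the inverse function theorem.

The construction has several precedents. The closest is in Hurtubise and Markman
\cite[\S~3]{HM}, who parametrize framed bundles by multiplying a transition function by
$\exp(v)$, with $v$ in a vector space of cocycles, and use the induced cotangent
coordinates. Modifications at points also give the canonical coordinates of Hecke--Tyurin
type on open subsets of Hitchin systems \cite{ER,Kr}, and our regluing is the analogue for
bundles of Schiffer's variation of a Riemann surface (see \cite{Ga}). Darboux coordinates
near the uniformizing Higgs bundle were found in \cite{Da}. Two features matter here.
Using one direction per point removes all commutator terms. Holding some of the $p_i$
constant, a form of the gauge fixing familiar from symplectic reduction, covers the points
where the framed bundle has extra automorphisms. The deduction of (2) from (1) is that of
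\cite{BLP2}, written in terms of cocycles.

Sections \ref{sec2} and \ref{sec3} set up the moduli problem and define $\Phi$ and $\Psi$.
The family is built in Section \ref{sec4}, and the theorems are proved in Section
\ref{sec5}.

\section{Framed $G$--Higgs bundles and their moduli}\label{sec2}

\subsection{Framings and Higgs fields}

Throughout, $X$ is a compact connected Riemann surface of arbitrary genus $g$, with
canonical bundle $K_X$, and $D\subset X$ is a set of $n\geq1$ points. The group $G$ is a
connected complex reductive algebraic group. Its Lie algebra $\fg$, with center $Z(\fg)$,
carries a fixed invariant nondegenerate symmetric bilinear form $\sigma$. For each
$x\in D$ we are given a Zariski closed subgroup $H_x\subset G$, with Lie algebra $\fh_x$.
Put
$$
Z_\fh\,:=\,Z(\fg)\cap\bigcap_{x\in D}\fh_x\,.
$$

A \emph{framing} $\phi$ of a holomorphic principal $G$--bundle $E_G$ on $X$ is a choice of
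a point $\phi(x)\in(E_G)_x/H_x$ for each $x\in D$. Let
$\mathcal H_x\subset\ad(E_G)_x$ be the Lie algebra of the stabilizer of $\phi(x)$, and
$\mathcal H_x^\perp$ its orthogonal for $\sigma$. Define the sheaves
\begin{align*}
\cA\,&:=\,\{a\in\ad(E_G)\,\mid\, a(x)\in\mathcal H_x\text{ for all }x\in D\}\,,\\
\cB\,&:=\,\{b\in\ad(E_G)\otimes K_X(D)\,\mid\,
\Res_xb\in\mathcal H_x^\perp\text{ for all }x\in D\}\,.
\end{align*}
In \cite{BLP2} they are called $\ad_\phi(E_G)$ and $\ad^n_\phi(E_G)\otimes K_X(D)$.

\begin{definition}
If $\theta\in H^0(X,\cB)$, the triple $(E_G,\phi,\theta)$ is a \emph{framed $G$--Higgs
bundle}. If $\theta\in H^0(X,\ad(E_G)\otimes K_X(D))$, the pair $(E_G,\theta)$ is a
\emph{$D$--twisted $G$--Higgs bundle}.
\end{definition}

\begin{lemma}\label{lem-dual}
The form $\sigma$ identifies $\cB$ with $\cA^*\otimes K_X$. Moreover,
$[\cB,\cA]\subset\cB$.
\end{lemma}

\begin{proof}
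Only the points $x\in D$ need attention. Take a coordinate $z$ centered at $x$, and
trivialize $E_G$ by a local section through a lift of $\phi(x)$, so that
$\mathcal H_x=\fh_x$. Let $e_1,\dots,e_r$ be a basis of $\fg$ whose first $h$ members form
a basis of $\fh_x$, and let $e^1,\dots,e^r$ be the $\sigma$--dual basis. Then
$$
e_1,\dots,e_h,\ ze_{h+1},\dots,ze_r\qquad\text{and}\qquad
e^1dz,\dots,e^hdz,\ e^{h+1}\tfrac{dz}{z},\dots,e^r\tfrac{dz}{z}
$$
are mutually dual local frames of $\cA$ and $\cB$. The second assertion follows from the
first, because $\sigma([b,a],a')=\sigma(b,[a,a'])$ and $[\cA,\cA]\subset\cA$.
\end{proof}

\subsection{Stability and charts}\label{sec2.2}

A $D$--twisted $G$--Higgs bundle $(E_G,\theta)$ is \emph{stable} if $\deg E_P(\lambda)>0$
whenever $E_P$ is a reduction of $E_G$ to a proper parabolic subgroup $P$ such that
$\theta$ takes values in $\ad(E_P)$, and $\lambda$ is a strictly anti-dominant character
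of $P$ trivial on the connected center of $G$. A triple $(E_G,\phi,\theta)$ is
\emph{stable} if $(E_G,\theta)$ is. We use the following form of Schur's lemma
(\cite[Proposition 2.14]{GGM}; see also \cite[Theorem 3.4]{LY}): \emph{if $(E_G,\theta)$
is stable, every global section of $\ad(E_G)$ commuting with $\theta$ lies in $Z(\fg)$.}
For a stable triple it gives
\begin{equation}\label{schur}
\{v\in H^0(X,\cA)\,\mid\,[\theta,v]=0\}\,=\,Z_\fh\,.
\end{equation}

Fix a topological type of $G$--bundles, and let $\MFH$ and $\MH$ be the moduli spaces of
stable triples and stable pairs of this type. As in \cite{BLP2}, their existence is taken
as known (see \cite{Ni,Si,Ma}), in the following sense. Stability is an open condition,
and each moduli space is covered by finite quotients of \emph{charts}. A chart is a complex
space $M$, \emph{not assumed to be smooth}, carrying a family that is semiuniversal at each
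point $o\in M$. That is, every deformation of the fiber over $o$ is locally pulled back
from $(M,o)$, and the Kodaira--Spencer map from $T_oM$ to the space of infinitesimal
deformations of this fiber is bijective. As usual for orbifolds, statements about
smoothness and tensors refer to the charts.

\begin{lemma}\label{lem-chart}
If a family of stable objects over a complex manifold $S$ has bijective Kodaira--Spencer
map at $s\in S$, then a neighborhood of $s$ is a chart.
\end{lemma}

\begin{proof}
The family is pulled back from a chart by a map $(S,s)\to(M,o)$, which is bijective on
tangent spaces. Embed $(M,o)$ in $(\CC^e,0)$, where $e=\dim T_oM$. The composite
$S\to\CC^e$ is a local biholomorphism that factors through $M$. Hence $M=\CC^e$ near $o$,
and $S\to M$ is a local isomorphism.
\end{proof}

\section{Infinitesimal deformations and their pairing}\label{sec3}

By Lemma \ref{lem-dual}, a framed $G$--Higgs bundle $(E_G,\phi,\theta)$ determines a
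complex
$$
\cD_\bullet\,:\ \cA\,\xrightarrow{\ [\theta,\,\cdot\,]\ }\,\cB
$$
in degrees $0$ and $1$. A class in $\HH^1(\cD_\bullet)$ is represented, on an open cover
$\{U_\alpha\}$, by a $1$--cocycle $(a_{\alpha\beta})$ of $\cA$ and sections
$b_\alpha\in\cB(U_\alpha)$ with
\begin{equation}\label{cocycle}
b_\beta-b_\alpha\,=\,[\theta,a_{\alpha\beta}]\,.
\end{equation}
The coboundaries are the pairs $(c_\beta-c_\alpha,\,[\theta,c_\alpha])$ with
$c_\alpha\in\cA(U_\alpha)$.

\begin{lemma}\label{lem-def}
The space of infinitesimal deformations of $(E_G,\phi,\theta)$ is $\HH^1(\cD_\bullet)$.
\end{lemma}

\begin{proof}
A deformation of $E_G$ over $\CC[\epsilon]/(\epsilon^2)$ is trivial on small discs
$U_\alpha$. The map $\ad(E_G)_x\to T_{\phi(x)}((E_G)_x/H_x)$ is onto, so the
trivializations can be chosen to respect the framing. Its kernel is $\mathcal H_x$, so two
such trivializations differ by $\exp(\epsilon a)$ with $a$ a section of $\cA$. A
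deformation of the triple thus amounts to transition maps
$\exp(\epsilon a_{\alpha\beta})$, for a cocycle $(a_{\alpha\beta})$ of $\cA$, and local
Higgs fields $\theta+\epsilon b_\alpha$, with $b_\alpha\in\cB(U_\alpha)$, such that
$$
\theta+\epsilon b_\alpha\,=\,\Ad(\exp(\epsilon a_{\alpha\beta}))(\theta+\epsilon b_\beta)\,.
$$
This is \eqref{cocycle}. Changing the trivializations adds an arbitrary coboundary.
\end{proof}

For $u=[a_{\alpha\beta},b_\alpha]$ and $u'=[a'_{\alpha\beta},b'_\alpha]$ in
$\HH^1(\cD_\bullet)$, set
\begin{equation}\label{forms}
\Psi(u)\,:=\,\big[\sigma(\theta,a_{\alpha\beta})\big]\,,\qquad
\Phi(u,u')\,:=\,\big[\sigma(b_\alpha,a'_{\alpha\beta})-\sigma(a_{\alpha\beta},b'_\beta)\big]\,.
\end{equation}
Both are classes in $H^1(X,K_X)=\CC$, by Lemma \ref{lem-dual}. The second is the \v Cech
formula for the cup product followed by $\sigma$, so $\Phi$ and $\Psi$ are the forms of
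\cite[\S~4.1, \S~5.2]{BLP2}. We normalize $H^1(X,K_X)=\CC$ as follows. If $U_1,\dots,U_N$
are disjoint discs around points $y_1,\dots,y_N$, and $U_0=X\setminus\{y_1,\dots,y_N\}$,
then a cocycle $(\omega_{0i})$ has class $\sum_i\Res_{y_i}\omega_{0i}$. Residues are
contour integrals, so essential singularities are allowed.

Now suppose that the triple is stable, and put
$$
N\,:=\,\dim H^0(X,\cB)\,,\qquad V\,:=\,[\theta,H^0(X,\cA)]\,\subset\,H^0(X,\cB)\,,
\qquad k\,:=\,\dim V\,.
$$
Serre duality and \eqref{schur} give $\dim H^1(X,\cB)=\dim H^0(X,\cA)=k+\dim Z_\fh$.
Together with Riemann--Roch, this shows that
\begin{equation}\label{delta}
N-k\,=\,\chi(\cB)+\dim Z_\fh\,=\,(g-1+n)\dim G-\sum_{x\in D}\dim\fh_x+\dim Z_\fh\,=:\,\delta\,,
\end{equation}
a number that is the same for all stable triples.

\begin{lemma}\label{lem-dim}
For every stable triple, $\dim\HH^1(\cD_\bullet)=2\delta$.
\end{lemma}

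\begin{proof}
In the exact sequence
$$
H^0(X,\cA)\to H^0(X,\cB)\to\HH^1(\cD_\bullet)\to H^1(X,\cA)\to H^1(X,\cB)\,,
$$
the last map is minus the transpose of the first, by Serre duality and the invariance of
$\sigma$. So its kernel is dual to the cokernel of the first, which has dimension $N-k$.
\end{proof}

\section{Regluing a framed $G$--Higgs bundle}\label{sec4}

Fix a stable triple $(E_G,\phi,\theta)$, with $N$, $V$ and $k$ as above.

\subsection{A family of framed bundles}

Choose distinct points $y_1,\dots,y_N$ of $X\setminus D$, and near each $y_i$ a section
$a_i$ of $\ad(E_G)$ with a simple pole at $y_i$, so that the functionals
$p_i(\eta):=\Res_{y_i}\sigma(a_i,\eta)$ satisfy:
\begin{equation}\label{basis}
\begin{gathered}
p_1,\dots,p_k\ \text{ restrict to a basis of }V^*,\\
p_1,\dots,p_N\ \text{ form a basis of }H^0(X,\cB)^*.
\end{gathered}
\end{equation}
This is done one point at a time. Take a nonzero $\eta\in H^0(X,\cB)$ killed by
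$p_1,\dots,p_{i-1}$, with $\eta\in V$ if $i\leq k$. Let $y_i$ be a new point at which
$\eta$ does not vanish, and choose $a_i$ with $p_i(\eta)\neq0$.

Fix one more point $y_0\in X\setminus D$. Let $U_1,\dots,U_N$ be small disjoint discs
around $y_1,\dots,y_N$ that avoid $D\cup\{y_0\}$, and let
$U_0=X\setminus\{y_1,\dots,y_N\}$. For $t\in\CC^N$, glue $E_G|_{U_i}$ to $E_G|_{U_0}$ by
the automorphism $\exp(t_ia_i)$ over $U_0\cap U_i$. We obtain a holomorphic family of
framed bundles $(E_G^t,\phi)$ with $E^0_G=E_G$. Denote its sheaves by $\cA^t$ and $\cB^t$.

A section $\eta$ of $\cB^t$, possibly with a pole at $y_0$, is a collection of sections
$\eta_\alpha$ of $\cB$ over $U_\alpha$, $0\leq\alpha\leq N$, with the same pole allowed,
such that
\begin{equation}\label{glue}
\eta_0\,=\,\Ad(\exp(t_ia_i))\,\eta_i\qquad\text{on }U_0\cap U_i\,.
\end{equation}
The key point is that \emph{the gluing map fixes $a_i$}. Hence $a_i$ is unambiguously a
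section of $\ad(E^t_G)$ over $U_0\cap U_i$, and
\begin{equation}\label{p}
p_i(\eta)\,:=\,\Res_{y_i}\sigma(a_i,\eta_0)\,=\,\Res_{y_i}\sigma(a_i,\eta_i)\,.
\end{equation}

\subsection{A family of Higgs fields}

The dimension of $H^0(X,\cB^t)$ may jump, so we first allow a pole. Choose $m\geq1$ with
$H^1(X,\cB(my_0))=0$. By Grauert's semicontinuity and base change theorems
\cite[Chapter 10]{GR}, this vanishing persists for $t$ near $0$, and
$$
W\,:=\,\{(t,\eta)\,\mid\, t\text{ near }0,\ \ \eta\in H^0(X,\cB^t(my_0))\}
$$
is a holomorphic vector bundle of rank $\chi(\cB(my_0))$ over a neighborhood of
$0\in\CC^N$. The $t_i$ and $p_i$ are holomorphic functions on $W$.

Take a tangent vector to $W$ at $(t,\eta)$, and denote derivatives along it by dots. The
derivative $\dot\eta_\alpha$ makes sense, since $\eta_\alpha$ is a section of a bundle
independent of $t$. Let $b_\alpha$ be $\dot\eta_\alpha$ regarded as a section of
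$\cB^t(my_0)$ over $U_\alpha$. Differentiating \eqref{glue} and \eqref{p} gives
\begin{equation}\label{dot}
b_i-b_0\,=\,[\eta,\,\dot t_ia_i]\,,\qquad
\dot p_i\,=\,\Res_{y_i}\sigma(a_i,b_0)\,=\,\Res_{y_i}\sigma(a_i,b_i)\,.
\end{equation}

\begin{proposition}\label{prop}
There is a locally closed submanifold $S\subset W$ through $(0,\theta)$ such that
\begin{enumerate}
\item $\eta\in H^0(X,\cB^t)$ for all $(t,\eta)\in S$,
\item $p_1,\dots,p_k$ are constant on $S$, and
\item the $2\delta$ functions $t_i,\,p_i$ with $k<i\leq N$ are coordinates on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu(t,\eta)\in\cB(my_0)/\cB$ be the polar part of $\eta_0$ at $y_0$. Every
$c\in Z_\fh$ is a global section of every $\cA^t$, so the $1$--form $\sigma(c,\eta)$ has no
pole other than $y_0$. By the residue theorem, $\mu$ takes values in the subspace
$$
Q\,:=\,\{q\in\cB(my_0)/\cB\,\mid\,\Res_{y_0}\sigma(c,q)=0\text{ for all }c\in Z_\fh\}\,,
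$$
which has codimension $\dim Z_\fh$. We claim that
$$
F\,:=\,(\mu;\ t_{k+1},\dots,t_N;\ p_1,\dots,p_N)\,:\,W\,\longrightarrow\,
Q\times\CC^{N-k}\times\CC^N
$$
is a local biholomorphism at $(0,\theta)$. Granting this, define $S$ near $(0,\theta)$ by
the equations $\mu=0$ and $p_i=p_i(\theta)$ for $i\leq k$.

The source and target of $F$ have the same dimension, because by \eqref{delta} the rank of
$W$ is $\chi(\cB)+\dim Z_\fh+\dim Q=N-k+\dim Q$. So it suffices to show that a tangent
vector at $(0,\theta)$ killed by $dF$ is zero. For such a vector $\dot\mu=0$, which means
that $b_0$ is a section of $\cB$ over $U_0$. Thus for every $v\in H^0(X,\cA)$ the form
$\sigma(v,b_0)$ is holomorphic on $U_0$, while $\sigma(v,b_i)$ is holomorphic on $U_i$. The
residue theorem and \eqref{dot} give
$$
0\,=\,\sum_{i=1}^N\Res_{y_i}\sigma(v,b_0-b_i)
\,=\,-\sum_{i=1}^N\dot t_i\Res_{y_i}\sigma(v,[\theta,a_i])
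\,=\,\sum_{i=1}^N\dot t_i\,p_i([\theta,v])\,.
$$
So $\sum_i\dot t_ip_i$ vanishes on $V$. As $\dot t_i=0$ for $i>k$, the first line of
\eqref{basis} forces $\dot t=0$. The vector is then tangent to the fiber of $W$, and is
given by the section $b\in H^0(X,\cB)$ to which the $b_\alpha$ glue. Since
$p_i(b)=\dot p_i=0$ for all $i$, the second line of \eqref{basis} gives $b=0$.
\end{proof}

\section{Symplectic geometry of the moduli space}\label{sec5}

\subsection{The symplectic form}

\begin{theorem}\label{thm1}
The moduli space $\MFH$ is a smooth orbifold of dimension $2\delta$. The forms $\Psi$ and
$\Phi$ in \eqref{forms} are holomorphic, $\Phi=d\Psi$, and $\Phi$ is symplectic. Around
any point, the manifold $S$ of Proposition \ref{prop} gives a chart in which
$$
\Phi\,=\,\sum_{i=k+1}^Ndp_i\wedge dt_i\,.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop}(1), $S$ parametrizes a holomorphic family of framed $G$--Higgs
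bundles $(E_G^t,\phi,\eta)$, all stable once $S$ is shrunk. Let $\kappa$ be its
Kodaira--Spencer map at any point of $S$. Since
$$
\exp((t_i+\epsilon\dot t_i)a_i)\,=\,\exp(\epsilon\dot t_ia_i)\exp(t_ia_i)\,,
$$
$\kappa$ sends a tangent vector $u$ to the class of the cocycle with $a_{0i}=\dot t_ia_i$
and with the $b_\alpha$ of \eqref{dot}. Substituting in \eqref{forms}, and using
\eqref{p} and \eqref{dot}, we find $\Psi(\kappa u)=\sum_ip_i\dot t_i$ and
$$
\Phi(\kappa u,\kappa u')\,=\,\sum_{i=1}^N\Res_{y_i}
\big(\dot t_i'\,\sigma(b_0,a_i)-\dot t_i\,\sigma(a_i,b_i')\big)
\,=\,\sum_{i=1}^N(\dot p_i\dot t_i'-\dot t_i\dot p_i')\,.
$$
As $p_1,\dots,p_k$ are constant on $S$, this says that
\begin{equation}\label{darboux}
\kappa^*\Psi\,=\,\sum_{i=1}^Np_i\,dt_i\,,\qquad
\kappa^*\Phi\,=\,\sum_{i=1}^Ndp_i\wedge dt_i\,=\,\sum_{i=k+1}^Ndp_i\wedge dt_i\,.
\end{equation}
The last form is nondegenerate by Proposition \ref{prop}(3), so $\kappa$ is injective. It
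is therefore bijective by Lemma \ref{lem-dim}, and $S$ is a chart by Lemma
\ref{lem-chart}. The forms $\Psi$ and $\Phi$ are invariant under isomorphisms of triples,
hence under changes of chart. All the assertions are now read off from \eqref{darboux}.
\end{proof}

\begin{remark}
The obstruction space $\HH^2(\cD_\bullet)$ is dual to $Z_\fh$, so it need not vanish. In
the argument above it is accounted for by the fact that $\mu$ takes values in $Q$.
\end{remark}

\subsection{The forgetful map}

Let $\varphi:\MFH\to\MH$ send $(E_G,\phi,\theta)$ to $(E_G,\theta)$. The complexes
$$
\cC^\vee_\bullet:\ \ad(E_G)(-D)\to\ad(E_G)\otimes K_X\,,\qquad
\cC_\bullet:\ \ad(E_G)\to\ad(E_G)\otimes K_X(D)\,,
$$
both with differential $[\theta,\,\cdot\,]$, fit into inclusions
$$
\cC^\vee_\bullet\,\xrightarrow{\ \iota\ }\,\cD_\bullet\,\xrightarrow{\ j\ }\,\cC_\bullet\,.
$$
The proof of Lemma \ref{lem-def}, with the framing omitted, shows that
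$T_{(E_G,\theta)}\MH=\HH^1(\cC_\bullet)$ and $d\varphi=j_*$. The formula for $\Phi$ in
\eqref{forms} also defines a pairing
$$
\langle\cdot,\cdot\rangle\,:\,\HH^1(\cC^\vee_\bullet)\times\HH^1(\cC_\bullet)
\,\longrightarrow\,\CC\,,
$$
which is perfect by Serre duality and the five lemma. It identifies
$\HH^1(\cC^\vee_\bullet)$ with $T^*_{(E_G,\theta)}\MH$. The Poisson tensor of
\cite{BR,Bot,Ma} is by definition
$$
\Pi\,:=\,(j\circ\iota)_*\,:\,T^*\MH\,\longrightarrow\,T\MH\,;
$$
see \cite[\S~4.2]{BLP2}, where it is called $P$. It does not involve the framing.

\begin{theorem}\label{thm2}
The moduli space $\MH$ is a smooth orbifold, $\Pi$ is a holomorphic Poisson structure on
it, and $\varphi$ is a Poisson map.
\end{theorem}

\begin{proof}
For $w\in\HH^1(\cC^\vee_\bullet)$ and $u\in\HH^1(\cD_\bullet)$ we have
$\langle w,j_*u\rangle=\Phi(\iota_*w,u)$, as both sides are given by the same cocycle.
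Viewing $\Phi$ as the isomorphism $u\mapsto\Phi(u,\cdot)$, this reads
$(d\varphi)^*=\Phi\circ\iota_*$. Hence
\begin{equation}\label{poisson}
d\varphi\circ\Phi^{-1}\circ(d\varphi)^*\,=\,j_*\circ\iota_*\,=\,\Pi\,,
\end{equation}
which says that $\varphi$ preserves the brackets.

For the assertions about $\MH$, take every $H_x$ to be trivial. Then $\varphi$ is
surjective. So is $j_*$, because $\cC_\bullet/\cD_\bullet$ is the torsion sheaf
$\ad(E_G)|_D$ in degree $0$. In a chart $S$ of $\MFH$, choose a submanifold through the
base point whose tangent space is complementary to $\ker j_*$. By Lemma \ref{lem-chart} it
gives a chart of $\MH$. Thus $\MH$ is smooth, and $\varphi$ is a surjective submersion. By
\eqref{poisson}, $\Pi$ inherits holomorphicity, skew-symmetry and the Jacobi identity from
$\Phi^{-1}$.
\end{proof}

\begin{thebibliography}{BIKMS}

\bibitem[BIKMS]{BIKMS} I. Biswas, M. Inaba, A. Komyo, S. Mukhopadhyay and M.-H. Saito,
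Applications of the Liouville symplectic form on the cotangent bundle of a loop group,
arXiv:2508.09714.

\bibitem[BLP1]{BLP1} I. Biswas, M. Logares and A. Pe\'on-Nieto, Symplectic geometry of a
moduli space of framed Higgs bundles, arXiv:1805.07265.

\bibitem[BLP2]{BLP2} I. Biswas, M. Logares and A. Pe\'on-Nieto, Moduli spaces of framed
$G$--Higgs bundles and symplectic geometry, arXiv:1902.06490.

\bibitem[BR]{BR} I. Biswas and S. Ramanan, An infinitesimal study of the moduli of Hitchin
pairs, \textit{J. London Math. Soc.} \textbf{49} (1994), 219--231.

\bibitem[Bot]{Bot} F. Bottacin, Symplectic geometry on moduli spaces of stable pairs,
\textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{28} (1995), 391--433.

\bibitem[Ca]{Ca} D. Calaque, Shifted cotangent stacks are shifted symplectic,
arXiv:1612.08101.

\bibitem[Da]{Da} P. Dalakov, A universal family of deformations for the uniformising Higgs
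bundle, arXiv:1111.6457.

\bibitem[ER]{ER} B. Enriquez and V. Rubtsov, Hecke--Tyurin parametrization of the Hitchin
and KZB systems, arXiv:math/9911087.

\bibitem[GGM]{GGM} O. Garc\'{\i}a-Prada, P. B. Gothen and I. Mundet i Riera, The
Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations,
arXiv:0909.4487.

\bibitem[Ga]{Ga} F. P. Gardiner, Schiffer's interior variation and quasiconformal mapping,
\textit{Duke Math. J.} \textbf{42} (1975), 371--380.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \textit{Coherent analytic sheaves},
Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[Hi1]{Hi1} N. J. Hitchin, The self-duality equations on a Riemann surface,
\textit{Proc. London Math. Soc.} \textbf{55} (1987), 59--126.

\bibitem[Hi2]{Hi2} N. J. Hitchin, Stable bundles and integrable systems, \textit{Duke
Math. J.} \textbf{54} (1987), 91--114.

\bibitem[HM]{HM} J. C. Hurtubise and E. Markman, Calogero--Moser systems and Hitchin
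systems, arXiv:math/9912161.

\bibitem[Kr]{Kr} I. Krichever, Vector bundles and Lax equations on algebraic curves,
arXiv:hep-th/0108110.

\bibitem[LY]{LY} S. Lee and S.-B. Yoo, Infinitesimal automorphisms and obstruction theory
on the moduli of $L$-valued $G$-Higgs bundles, arXiv:2605.13657.

\bibitem[Li]{Li} Y. Li, Gaiotto's Lagrangian subvarieties via loop groups,
arXiv:1705.01639.

\bibitem[Ma]{Ma} E. Markman, Spectral curves and integrable systems, \textit{Compositio
Math.} \textbf{93} (1994), 255--290.

\bibitem[Ni]{Ni} N. Nitsure, Moduli space of semistable pairs on a curve, \textit{Proc.
London Math. Soc.} \textbf{62} (1991), 275--300.

\bibitem[Si]{Si} C. T. Simpson, Moduli of representations of the fundamental group of a
smooth projective variety II, \textit{Publ. Math. IH\'ES} \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
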